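\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}_c}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Standard conjectures for $p$-linear and $p$-quadratic varieties]{On Grothendieck's standard conjectures for $p$-linear and $p$-quadratic complete intersections}
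\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove all of Grothendieck's standard conjectures, including the one of Hodge type, for two classes of smooth complete intersections in characteristic $p$. Both classes contain varieties of general type of every dimension. Their Chow motives nevertheless come from curves and surfaces. In the curve case we prove Kimura finiteness and, using the recent theorem for abelian varieties, the standard conjectures for arbitrary products. A first application gives families of such hypersurfaces whose dimension is a fixed proportion of that of the moduli space: one half for cubics in characteristic two. A second treats intersections of two or three $q$-bic hypersurfaces. A third gives new cases of the conjectures of Tate, Beilinson and Parshin.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $(X,L)$ a smooth polarized $k$-variety of dimension $n$. Cycles have rational coefficients. Grothendieck's standard conjectures \cite{Grothendieck, Kleiman, Kleiman2} concern the $\ell$-adic ($\ell\neq p$) or crystalline cohomology of $X$. Those of type $\mathrm{B}$ and $\mathrm{C}$ say that the inverse Lefschetz operators and the K\"unneth projectors are algebraic. The one of type $\mathrm{D}$ says that homological and numerical equivalence coincide. The one of type $\mathrm{I}$, or of Hodge type, says that $(-1)^r\int_X L^{n-2r}\alpha^2>0$ for every nonzero primitive algebraic class $\alpha$ of codimension $r$.

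Complete intersections satisfy $\mathrm{B}$ and $\mathrm{C}$, but $\mathrm{D}$ and $\mathrm{I}$ are open already for hypersurfaces in $\bbP^5$. Tabuada \cite{Tabuada} proved $\mathrm{D}$ for the linear sections of determinantal varieties whose homological projective dual has dimension $\leq 2$, and pointed out how little is known about $\mathrm{I}$. Since then, $\mathrm{I}$ has been treated for abelian fourfolds \cite{Ancona}, self-products of K3 surfaces \cite{IIK} and Hermitian varieties \cite{Harashita}. By Milne's work \cite{Milne02}, the recent proof of the Hodge conjecture for CM abelian varieties \cite{OpenAI} yields $\mathrm{D}$ and $\mathrm{I}$ for all abelian varieties; see \cite{Milne26}.

Here we use a way of lowering the dimension which exists only in characteristic $p$. Split the coordinates of $\bbP^{N-1}$ as $y=(y_1,\dots,y_m)$ and $z=(z_1,\dots,z_s)$. A polynomial is {\em $p$-linear in $y$} if it is a $k[z]$-linear combination of $1$ and the monomials $y_i^{p^a}$. It is {\em $p$-quadratic in $y$} if the monomials $y_i^{p^a}y_j^{p^b}$ are allowed too. We consider smooth varieties $X\subset \bbP^{N-1}$ of dimension $n\geq 1$ of the following two types. Each comes with an integer $\delta$, which we call its {\em dual dimension}.
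\begin{itemize}
\item[(L)] $X$ is a hypersurface of degree $q+1$, where $q>1$ is a power of $p$, and its equation is $p$-linear in $y$. We set $\delta:=s-m$; smoothness forces $\delta\geq 0$.
\item[(Q)] $X$ is a complete intersection of $r$ hypersurfaces of degrees $q_i+1$, where the $q_i$ are powers of $p$ and $q_1>1$, and its equations are $p$-quadratic in $y$. We set $\delta:=r+s-1$.
\end{itemize}
Bounding $\delta$ bounds neither the dimension nor the degree of $X$. Let $E$ be a supersingular elliptic curve over $k$, and let $\bbL$ be the Lefschetz motive.

\begin{theorem}\label{thm:motive}
Let $X$ be of type {\rm (L)} or {\rm (Q)}. The Chow motive $\fh(X)$ is a direct summand of a finite sum of motives $\fh(Y\times E)\otimes \bbL^j$, with $Y$ smooth projective of dimension $\leq\delta$. In type {\rm (L)} the factor $E$ can be omitted. In particular, if $\delta\leq 1$, then $\fh(X)$ is of abelian type, and hence finite-dimensional in the sense of Kimura \cite{Kimura}.
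\end{theorem}

\begin{theorem}\label{thm:main}
Every variety of type {\rm (L)} or {\rm (Q)} with $\delta\leq 2$ satisfies all the standard conjectures, for $\ell$-adic and for crystalline cohomology.
\end{theorem}

\begin{theorem}\label{thm:products}
Let $X_1,\dots,X_t$ be varieties of type {\rm (L)} or {\rm (Q)} with $\delta\leq 1$, and let $A$ be a polarized abelian variety. Then $X_1\times\cdots\times X_t\times A$, with the product polarization, satisfies all the standard conjectures, for $\ell$-adic and for crystalline cohomology.
\end{theorem}

The equations are not assumed to be general. Theorem \ref{thm:products} depends on the preprint \cite{OpenAI}, through Theorem \ref{thm:abelian} below. Theorems \ref{thm:motive} and \ref{thm:main} do not.

Theorem \ref{thm:motive} says nothing about signs, so it does not by itself imply $\mathrm{I}$. For this we show that on the generic member of each family the intersection form is a nonzero {\em constant} multiple of one pulled back from a curve or a surface. The identity survives specialization to every smooth member, even when the curve or surface degenerates. The sign of the constant can therefore be read off from a single member, which we take to be a finite cover of a Fermat variety.

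These results fall short of the standard conjectures for arbitrary complete intersections. A general hypersurface of large dimension is not of the above form with $\delta\leq2$, and our positivity argument stops at $\delta=2$ because it ends with the Hodge index theorem for surfaces.

\section{Application I: hypersurfaces with many moduli}

Write $q=p^e$. After a linear change of the variables $z$ (see \S\ref{sec:proof1}), a hypersurface of type (L) has an equation
\begin{equation}\label{eq:L}
f=\sum_{i=1}^m y_i^qz_i+\sum_{i=1}^m\sum_{a=0}^{e-1}y_i^{p^a}h_{ia}(z)+f_0(z)\,,
\end{equation}
where $h_{ia}$ and $f_0$ are forms of degrees $q+1-p^a$ and $q+1$. The general equation of this shape is smooth. Indeed, one of them is
\begin{equation}\label{eq:hermitian}
\sum_{i=1}^m(y_i^qz_i+y_iz_i^q)+\sum_{j>m}z_j^{q+1}\,,
\end{equation}
which is a nondegenerate Hermitian form over $\bbF_{q^2}$, and so is projectively equivalent to the Fermat equation.

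\begin{corollary}\label{cor:moduli}
Fix $q$. For every $n\geq 1$ there is an irreducible family of smooth hypersurfaces of degree $q+1$ and dimension $n$ with the following properties:
\begin{itemize}
\item[(i)] every product of members has a finite-dimensional Chow motive and satisfies all the standard conjectures;
\item[(ii)] if $n$ is even, the Chow motive of every member is a sum of powers of $\bbL$;
\item[(iii)] the number of moduli of the family, divided by the dimension of the moduli space of all smooth hypersurfaces, tends to $(q+2)/2^{q+1}$ as $n\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Take type (L) with $n+2=2m+\delta$ and $\delta\in\{0,1\}$. Items (i) and (ii) follow from Theorems \ref{thm:motive} and \ref{thm:products}. As $m\to\infty$, the form $f_0$ has $\sim m^{q+1}/(q+1)!$ coefficients, the $h_{i0}$ have $\sim m^{q+1}/q!$ in total, and the other $h_{ia}$ have $O(m^q)$. An arbitrary form has $\sim(2m)^{q+1}/(q+1)!$ coefficients, and $\dim\mathrm{GL}_N=O(m^2)$ is negligible. This gives (iii).
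\end{proof}

\begin{example}[Cubics]
For $q=2$ the family consists of the smooth cubics
$$\sum_i y_i^2z_i+\sum_i y_iQ_i(z)+C(z)=0\,,$$
with arbitrary quadrics $Q_i$ and an arbitrary cubic $C$. Its dimension is asymptotically half that of the moduli space. See \cite{Laterveer} for complex cubics with finite-dimensional motive.
\end{example}

\begin{example}[Calabi--Yau varieties and general type]
The members are Calabi--Yau when $q=n+1$. This gives quintic threefolds in characteristic $2$ and sextic fourfolds in characteristic $5$. They are of general type when $q>n+1$.
\end{example}

\section{Application II: Frobenius-twisted sections of Segre varieties}

Following Cheng \cite{Cheng}, a {\em $q$-bic form} is a form $\sum a_{ij}y_i^qy_j$. The zero locus of $r$ such forms is the intersection of the graph of Frobenius with a linear section of the Segre variety $\bbP^{N-1}\times\bbP^{N-1}$. These linear sections are the rank one case of the determinantal examples of \cite{Tabuada}. Taking $s=0$ in type (Q), we obtain:

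\begin{corollary}\label{cor:qbic}
Let $q>1$ be a power of $p$.
\begin{itemize}
\item[(i)] Every smooth complete intersection of at most three $q$-bic hypersurfaces satisfies all the standard conjectures.
\item[(ii)] Every product of smooth complete intersections of two $q$-bic hypersurfaces has a finite-dimensional Chow motive and satisfies all the standard conjectures.
\end{itemize}
\end{corollary}

A single smooth $q$-bic is a Fermat variety and has no moduli. Intersections of two and of three depend on at least $N^2-3$ and $2N^2-8$ moduli, respectively. The closest earlier results are Terasoma's \cite{Terasoma} on intersections of quadrics and of diagonal hypersurfaces. Pencils of diagonal forms have $N-3$ moduli.

\begin{remark}[Noncommutative counterparts]
By \cite[Thm.~1.1]{Tabuada}, the noncommutative conjecture $\mathrm{D}_{\mathrm{nc}}$ holds for the perfect complexes on all the varieties of Theorems \ref{thm:main} and \ref{thm:products}. In general this has no explanation by homological projective duality. Indeed, if $H^n(X,\mathcal{O}_X)\neq0$, then $HH_{-n}(X)\neq0$, so $\mathrm{perf}(X)$ has no semiorthogonal decomposition into admissible subcategories of varieties of dimension $<n$.
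\end{remark}

\section{Preliminaries}

Unless stated otherwise, $H^\ast$ denotes geometric $\ell$-adic cohomology, and we omit Tate twists in it. For a smooth complete intersection $X$ of dimension $n$, we write $h$ for the hyperplane class and $P(X)\subset H^n(X)$ for the primitive part. Thus $H^\ast(X)=P(X)\oplus\bigoplus_j\bbQ_\ell h^j$, and the projections are algebraic.

\subsection{Mixed motives}
Let $\DM(V)$ be the category of constructible Beilinson motives over a scheme $V$. We use the six operations, base change, localization, continuity, and invariance under finite universal homeomorphisms; see \cite[\S\S14--15]{CD}. Let $\Omega\supset k$ be algebraically closed. For $a\colon V\to\mathrm{Spec}(\Omega)$ separated of finite type, put $[V]:=a_!\bbQ$. Chow motives form a full subcategory of $\DM(\Omega)$, with $\fh(Y)=[Y]$ and $\bbL=[\bbA^1]$.

By a {\em good cover} we mean a composition $\pi$ of finite \'etale surjections and finite universal homeomorphisms. Every motive $G$ is then a direct summand of $\pi_!\pi^\ast G$.

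Let $\cT_d\subset\DM(\Omega)$ be the thick subcategory generated by the $\fh(Y\times E_\Omega)\otimes\bbL^j$, with $j\in\bbZ$ and $Y$ smooth projective of dimension $\leq d$. Define $\cT'_d\subset \cT_d$ in the same way, without the factor $E_\Omega$.

\begin{lemma}\label{lem:thick}
Let $\cT$ be $\cT_d$ or $\cT'_d$.
\begin{itemize}
\item[(i)] If $\dim V\leq d$, then $[V]\in\cT'_d$.
\item[(ii)] A Chow motive in $\cT$ is a direct summand of a finite sum of generators.
\item[(iii)] Let $X\subset\bbP^{N-1}$ be closed, with affine cone $\widehat X$. If $[\widehat X]\in\cT$, then $[X]\in\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By de Jong \cite{deJong}, each irreducible component of $V$ has a dense open subset with a good cover that is open in a smooth projective variety. Use localization and induction on the dimension.

(ii) For Chow motives $M,M'$ we have $\mathrm{Hom}(M,M'[i])=0$ when $i>0$. By \cite[Thm.~4.3.2 and Prop.~5.2.2]{Bondarko}, $\cT$ has a bounded weight structure whose heart consists of the summands of finite sums of generators. The same vanishing shows that a Chow motive in $\cT$ is a retract of both of its weight truncations at $0$, so it lies in the heart.

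(iii) The scheme $\widehat X\smallsetminus0$ is the complement of the zero section in $\mathcal{O}_X(-1)$. Hence the cone of $h\colon[X]\otimes\bbL\to[X]$ lies in $\cT$. By the octahedral axiom, so does the cone of $h^N$. As $h^N=0$, this cone contains $[X]$ as a summand.
\end{proof}

\subsection{Abelian varieties}
The {\em full Tate conjecture} for a variety over $\bbF_Q$ says that, for every $r$, the order of the pole of its zeta function at $Q^{-r}$ is the rank of its group of codimension $r$ cycles modulo numerical equivalence. Milne deduced the following from the Hodge conjecture for CM abelian varieties, which is the main theorem of \cite{OpenAI}; see also \cite[Thms.~3.1 and 3.6]{Milne26}.

\begin{theorem}[\cite{Milne99, Milne02, OpenAI}]\label{thm:abelian}
Abelian varieties over $k$ satisfy $\mathrm{D}$ and $\mathrm{I}$ for $\ell$-adic cohomology. Abelian varieties over finite fields satisfy the full Tate conjecture.
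\end{theorem}

We also use a theorem of Kahn \cite{Kahn}. If a smooth projective variety over a finite field has a motive of abelian type and satisfies the full Tate conjecture, then rational and numerical equivalence agree on it, and its higher $K$-groups are torsion.

\begin{remark}\label{rk:crys}
Abelian varieties over $k$ satisfy $\mathrm{D}$ for crystalline cohomology as well. Spread out a numerically trivial cycle to an abelian scheme over a smooth connected variety over a finite field. Its $\ell$-adic class vanishes on the generic fibre, hence on a closed fibre. On that fibre the cycle is rationally trivial, by Kahn's theorem. Its crystalline class is thus a horizontal section of an isocrystal which vanishes at one point, so it vanishes everywhere.
\end{remark}

\section{Exponential motives}

Let $F$ be a regular function on an $\Omega$-scheme $V$, and let $\pi\colon V_F\to V$ be the Artin--Schreier cover $w^p-w=F$. Let $\mathcal{L}_F\in\DM(V)$ be the complement of the $\bbZ/p$-invariants in $\pi_\ast\bbQ$, and put $[V,F]:=a_!\mathcal{L}_F$. This is a summand of $[V_F]$. It satisfies localization, and it is a summand of $[V',F]$ for any good cover $V'\to V$. Moreover,
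$$[V,0]=[V]^{\oplus(p-1)}\qquad\text{and}\qquad[V\times W,F]=[V,F]\otimes[W]\,.$$
We write $F\equiv F'$ if $F-F'=g^p-g$ for some function $g$. In that case $[V,F]\simeq[V,F']$.

The next two lemmas are motivic versions of the classical evaluations of exponential sums of $p$-weight one and two. The idea of replacing the degree by the $p$-weight is that of Moreno--Moreno \cite{MM}.

\begin{lemma}\label{lem:linear}
Let $F=f_0+\sum_{i=1}^m\sum_{a=0}^eh_{ia}y_i^{p^a}$ on $B\times\bbA^m$, where $f_0$ and the $h_{ia}$ are functions on $B$. Let $Z\subset B$ be defined by the $m$ equations $\sum_ah_{ia}^{p^{e-a}}=0$. Then $[B\times\bbA^m,F]\simeq[Z,f_0]\otimes\bbL^m$.
\end{lemma}

\begin{proof}
After a finite universal homeomorphism of $B$, each $h_{ia}$ has a $p^a$-th root. Then $F\equiv F':=f_0+\sum_i g_iy_i$, where $g_i=\sum_ah_{ia}^{1/p^a}$, and the $g_i$ define $Z$ as a set. The part over $Z$ contributes $[Z,f_0]\otimes\bbL^m$. Stratify the complement so that some $g_i$ is invertible on each stratum. There we may take $F'$ as a coordinate in place of $y_i$, so the contribution has $[\bbA^1,y]$ as a tensor factor. This factor is zero: the curve $w^p-w=y$ is an affine line, and $\bbZ/p$ acts trivially on its motive $\bbL$.
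\end{proof}

\begin{lemma}\label{lem:quadratic}
If $F\in\Omega[y_1,\dots,y_m]$ is $p$-quadratic, then $[\bbA^m,F]\in\cT_0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear.

Let $m=1$. Then $F\equiv by+yR(y)$, with $R(y)=\sum_lc_ly^{p^l}$; if $p=2$ we may assume $c_0=0$. If $R=0$, apply Lemma \ref{lem:linear}. Otherwise the translation $y\mapsto y+u$ changes $b$, up to $\equiv$, by $R(u)+\sum_l(c_lu)^{1/p^l}$. A $p$-power of this expression is a nonconstant polynomial in $u$, so we can arrange $b=0$. Over finite fields the curves $w^p-w=yR(y)$ are supersingular, by van der Geer--van der Vlugt \cite[\S\S9 and 13]{GV}. The same holds over $\Omega$ by spreading out, since supersingularity is a closed condition. Their Jacobians are therefore isogenous to powers of $E_\Omega$ \cite{Oort}, and the claim follows.

Let $m\geq2$. Write $F$ as the sum of a constant, an additive polynomial, and a linear combination $Q$ of monomials $y_i^{p^a}y_j^{p^b}$ with $a,b\leq e$. Consider homomorphisms $v\colon\bbG_a\to\bbG_a^m$ with $v_i(t)=\sum_{j=0}^ev_{ij}t^{p^j}$. We can write
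$$Q(v(t))=\sum_{0\leq a\leq b\leq 2e}c_{ab}\,t^{p^a+p^b}\equiv\sum_{l=0}^{2e}\Big(\sum_ac_{a,a+l}^{1/p^a}\Big)t^{1+p^l}\,,$$
where the $c_{ab}$ are polynomials in the $v_{ij}$ without constant term. After raising to the power $p^{2e}$, the vanishing of the coefficients on the right is a system of $2e+1$ polynomial equations. It has $m(e+1)>2e+1$ unknowns and the solution $0$, so it has a solution $v\neq0$.

Say $v_m\neq0$. The map $\bbA^{m-1}\times\bbA^1\to\bbA^m$, $(y',t)\mapsto(y',0)+v(t)$, is an isogeny, hence a good cover. As $Q(v(t))\equiv0$, the pull-back of $F$ is equivalent to $F(y',0)+\sum_ah_a(y')t^{p^a}$, where each $h_a$ is an additive polynomial plus a constant. By Lemma \ref{lem:linear}, $[\bbA^m,F]$ is a summand of $[Z,F(y',0)]\otimes\bbL$, where $Z$ is a fibre of a homomorphism $\bbG_a^{m-1}\to\bbG_a$. Each component of $Z_{\mathrm{red}}$ is a translate of a smooth connected subgroup of $\bbG_a^{m-1}$. Such a subgroup is isomorphic to $\bbG_a^{m'}$ with $m'<m$, and $F$ remains $p$-quadratic in the resulting coordinates. The induction hypothesis applies.
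\end{proof}

\begin{lemma}\label{lem:family}
Let $B$ be a $k$-variety of dimension $\leq d$, and let $F$ be a function on $B\times\bbA^m$ which is $p$-quadratic in $y$. Then $[B\times\bbA^m,F]\in\cT_d$.
\end{lemma}

\begin{proof}
By localization and noetherian induction, we may assume that $B$ is integral and shrink it freely. Let $G\in\DM(B)$ be the direct image with compact supports of $\mathcal{L}_F$. By base change and Lemma \ref{lem:quadratic}, its geometric generic fibre is obtained from the motives $\fh(E)\otimes\bbL^j$ by finitely many shifts, cones and summands. By continuity, after shrinking $B$ there is a good cover $\pi\colon B'\to B$ over which $\pi^\ast G$ is obtained in the same way from the constant motives $\fh(E)\otimes\bbL^j$. Hence $[B\times\bbA^m,F]$ lies in the thick subcategory generated by the $[B']\otimes\fh(E)\otimes\bbL^j$. Now apply Lemma \ref{lem:thick}(i).
\end{proof}

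\section{Proof of Theorem \ref{thm:motive}}\label{sec:proof1}

Let $f_1,\dots,f_r$ be the equations of $X$, of degrees $d_i$, and put $F:=\sum_i\lambda_if_i$ on $\bbA^r\times\bbA^N$. Lemma \ref{lem:linear}, applied to the variables $\lambda$, gives
$$[\bbA^r\times\bbA^N,F]\simeq[\widehat X]^{\oplus(p-1)}\otimes\bbL^r\,.$$
By Lemma \ref{lem:thick}(ii)--(iii), it suffices to show that the left-hand side lies in $\cT_\delta$ in type (Q), and in $\cT'_\delta$ in type (L). Note that $F$ is invariant under the $\bbG_m$-action $t\cdot(\lambda,z,y)=((t^{-d_i}\lambda_i)_i,tz,ty)$.

\subsection*{Type (Q)}
Stratify the space $\bbA^{r+s}$ of pairs $(\lambda,z)$ by the first nonzero coordinate. The origin contributes $[\bbA^m,0]\in\cT_0$. Let $\Sigma$ be the stratum on which the first nonzero coordinate is $u$, and let $B\subset\Sigma$ be the slice $u=1$. The action map $\bbG_m\times B\times\bbA^m\to\Sigma\times\bbA^m$ is a base change of a nonzero power map of $\bbG_m$, hence a good cover. So $[\Sigma\times\bbA^m,F]$ is a summand of $[\bbG_m]\otimes[B\times\bbA^m,F]$. Since $\dim B\leq r+s-1=\delta$, Lemma \ref{lem:family} concludes.

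\subsection*{Type (L)}
Write the equation as $f=f_0(z)+\sum_i\sum_{a=0}^eh_{ia}(z)y_i^{p^a}$, with $q=p^e$. The forms $h_{ie}$ are linear, and all the other coefficients have degree $\geq2$. Hence $X$ contains every point $(y,0)$, and there $df=\sum_iy_i^q\,dh_{ie}$. Since $X$ is smooth, the $h_{ie}$ are linearly independent. This proves $\delta\geq0$ and the normal form \eqref{eq:L}.

The locus $\lambda=0$ contributes $[\bbA^N,0]\in\cT'_0$. As above, the locus $\lambda\neq0$ contributes a summand of $[\bbG_m]\otimes[\bbA^N,f]$. By Lemma \ref{lem:linear}, $[\bbA^N,f]\simeq[Z,f_0]\otimes\bbL^m$, where $Z\subset\bbA^s$ is defined by
$$z_i+\sum_{a<e}h_{ia}^{p^{e-a}}=0\qquad(1\leq i\leq m)\,.$$
The differentials of these equations are $dz_1,\dots,dz_m$, so $Z$ is smooth of dimension $\delta$. As $[Z,f_0]$ is a summand of $[Z_{f_0}]$, it lies in $\cT'_\delta$ by Lemma \ref{lem:thick}(i). \qed

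\section{Intersection forms}

In this section $X$ is of type (Q) with $\delta\leq2$, or of type (L) with $\delta\in\{1,2\}$. We treat two cases in parallel.
\begin{itemize}
\item[(S)] The dimension $n$ is even. Put $\epsilon:=0$ and $\kappa:=n/2-1$. For a smooth polarized surface $Y$, let $V(Y)\subset H^2(Y)$ be the sum of the primitive parts of its geometric components.
\item[(C)] We have $\delta\leq1$. Write $n=2\kappa+1+\epsilon$ with $\epsilon\in\{0,1\}$. For a smooth projective curve $Y$, let $V(Y):=H^1(Y)\otimes H^1(E)^{\otimes\epsilon}$.
\end{itemize}
In both cases $Y$ may be disconnected. The subspace $V(Y)$ of the middle cohomology of $Y\times E^\epsilon$ is nondegenerate, and its orthogonal projector is algebraic.

\begin{proposition}\label{prop:isometry}
There are finitely many smooth projective varieties $S_i$, rational numbers $w_i>0$, and algebraic correspondences $\Gamma_i$ from $X$ to $S_i\times E^\epsilon$, such that
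\begin{equation}\label{eq:isometry}
(-1)^\kappa\int_X\alpha\beta=\sum_iw_i\int_{S_i\times E^\epsilon}\Gamma_i(\alpha)\,\Gamma_i(\beta)\qquad\text{for all }\alpha,\beta\in P(X)\,.
\end{equation}
In case {\rm (C)}, the $S_i$ are curves and $\Gamma_i(P(X))\subset V(S_i)$. In case {\rm (S)}, the $S_i$ are surfaces, and the right-hand side is $\leq0$ when $\alpha=\beta$ is algebraic.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{lem:retract}
There exist $Y$ as above and algebraic correspondences $\iota\colon P(X)\to V(Y)$ and $\rho\colon V(Y)\to P(X)$ with $\rho\iota=\mathrm{id}$.
\end{lemma}

\begin{proof}
We work with homological motives, up to Tate twist. By Theorem \ref{thm:motive}, $P(X)$ is a summand of a sum of motives $H^i(Y'\times E)$, with $i\equiv n\pmod 2$ and $\dim Y'\leq\delta$. Curves and surfaces satisfy $\mathrm{B}$. So their K\"unneth projectors are algebraic, and for a surface $H^3\simeq H^1$ is a summand of the $H^1$ of a hyperplane section.

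If $n$ is odd, then $\delta\leq1$, and only summands of motives $H^1(C)$, with $C$ a curve, occur. If $n$ is even, only summands of the following occur: the unit motive, motives $H^1(C)\otimes H^1(E)$, and, if $\delta=2$, the primitive $H^2$ of surfaces. The unit is a summand of $H^1(E)\otimes H^1(E)$, and $H^1(C)\otimes H^1(E)$ is a summand of the primitive $H^2$ of $C\times E$. Take for $Y$ a suitable disjoint union.
\end{proof}

Fix the type, the degrees and the integers $m,s$. The systems of equations of this shape form a vector space. Let $B$ be its open subset of smooth complete intersections, $\cX\to B$ the universal family, and $K$ the perfect closure of $k(B)$. The next lemma is an instance of the spreading argument of Chatzistamatiou \cite{Chatz} and Voisin \cite{Voisin}.

\begin{lemma}\label{lem:scalar}
Every element of $\CH^n(\cX_K\times\cX_K)$ acts on $P(\cX_K)$ as a rational scalar.
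\end{lemma}

\begin{proof}
Purely inseparable extensions do not change rational Chow groups, so we may work over $k(B)$. Let $\Lambda=\{z=0\}\simeq\bbP^{m-1}$ in type (L), and $\Lambda=\emptyset$ in type (Q). Put $U:=\bbP^{N-1}\smallsetminus\Lambda$.

Two distinct points of $U$ impose independent conditions on each equation. To see this, choose a linear form $l$ vanishing at neither point, and involving only $z$ in type (L). The forms $l^{q_i}l'$, with $l'$ any linear form, have the required shape and separate the points.

Hence the part $\cX^\circ$ of $\cX$ over $U$ is open in a vector bundle over $U$. Likewise, the complement of the diagonal in $\cX^\circ\times_B\cX^\circ$ is open in a vector bundle over the complement of the diagonal in $U\times U$. By localization, $\CH^n(\cX_K\times\cX_K)$ is spanned by the diagonal, the classes $h^a\times h^{n-a}$, and cycles supported on $\Lambda\times\cX_K$ or $\cX_K\times\Lambda$. The classes $h^a\times h^{n-a}$ act as zero on primitive cohomology. The cycles of the last kind act on $H^n$ through $H^n(\Lambda)$ or its dual. These groups vanish, because $2\dim\Lambda=n-\delta<n$ in type (L).
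\end{proof}

The last lemma is a Hodge index theorem for degenerate surfaces. Its proof follows a pattern familiar from Arakelov theory; compare \cite{YZ}.

\begin{lemma}\label{lem:index}
Let $\cY\to T$ be a flat projective morphism from a smooth threefold to a smooth curve, with geometrically connected generic fibre. Let $\sum_im_iY_i$ be a closed fibre, and let $S_i\to Y_i$ be resolutions. Let $M$ be the space of tuples $D=(D_i)\in\bigoplus_i\mathrm{NS}(S_i)_\bbQ$ such that
$$\sum_im_i\,(D_i\cdot Y_j|_{S_i})=0\quad\text{for all }j\,,$$
with the form $\langle D,D'\rangle:=\sum_im_i(D_i\cdot D'_i)$. Let $L$ be a line bundle on $\cY$ which is ample on the generic fibre. If $D\in M$ and $\langle D,L\rangle=0$, then $\langle D,D\rangle\leq0$.
\end{lemma}

\begin{proof}
Every line bundle on $\cY$ defines an element of $M$. Suppose first that $L$ is relatively ample. The symmetric matrix $(Y_i\cdot Y_j\cdot L)$ annihilates the vector $(m_i)$. Its off-diagonal entries are nonnegative, and positive when $Y_i$ meets $Y_j$. As the fibre is connected, Zariski's lemma shows that $(m_i)$ spans the kernel. The vector $(D_i\cdot L)_i$ is orthogonal to $(m_i)$, so it lies in the image. Thus there is a rational combination $R$ of the $Y_j$ with $(D_i+R|_{S_i})\cdot L=0$ for all $i$. Since $(L|_{S_i})^2>0$, the Hodge index theorem gives $(D_i+R|_{S_i})^2\leq0$. But $R$ lies in the radical of $M$, so $\langle D,D\rangle=\langle D+R,D+R\rangle\leq0$.

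This shows that the form on $M$ has exactly one positive direction. It is therefore negative semidefinite on the orthogonal of any element of positive square, which proves the general case.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:isometry}}

\subsubsection*{Step 1: the generic member}
Apply Lemma \ref{lem:retract} over $\overline K$. The resulting data are defined over a finite extension $K'/K$. Regard $Y$ as a $K$-scheme and divide $\rho$ by $[K':K]$. We may thus assume that $Y$, $\iota$ and $\rho$ are defined over $K$.

Write $\dagger$ for the adjoint with respect to the intersection forms on $P(\cX_K)$ and $V(Y)$. These forms are both symmetric or both alternating, so $\dagger$ is an involution. It preserves algebraic correspondences defined over $K$. By Lemma \ref{lem:scalar}, $\iota^\dagger\iota=a$ and $\rho\rho^\dagger=b$ are rational scalars. For $u\in\bbQ$ and $\Gamma:=\iota+u\rho^\dagger$ we get $\Gamma^\dagger\Gamma=a+2u+bu^2$. Choose $u$ such that this number $c$ is nonzero. Then
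\begin{equation}\label{eq:generic}
\Gamma(P(\cX_K))\subset V(Y)\qquad\text{and}\qquad\int\Gamma(\alpha)\Gamma(\beta)=c\int\alpha\beta\quad(\alpha,\beta\in P(\cX_K))\,.
\end{equation}
We fix $\Gamma$ and $c$ from now on.

\subsubsection*{Step 2: specialization}
Let $X$ be the fibre of $\cX$ over any point of $B(k)$. The data of Step 1 spread out over a dense open subset $B^\circ$ of a finite purely inseparable cover $B'\to B$, with $Y$ extending to a smooth projective family. The statements \eqref{eq:generic} concern maps of lisse sheaves, so they hold at all geometric points of $B^\circ$.

Choose a smooth connected curve $T\to B'$ whose generic point $\eta$ maps to $B^\circ$, with a point $t_0\in T(k)$ above the given point of $B$. From now on $\cX$ denotes the pulled-back family over $T$. After a finite cover of $T$, the components of $Y_\eta$ are geometrically connected. By resolution of singularities in dimension $\leq3$ \cite{CP}, $Y_\eta$ is the generic fibre of a flat projective morphism $\cY\to T$ with $\cY$ smooth over $k$. Write $\cY_{t_0}=\sum_im_iY_i$, and choose resolutions $S_i\to Y_i$.

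Extend $\Gamma$ to a cycle on $\cX\times_T\cY\times E^\epsilon$. If $\epsilon=1$, replace it by its anti-invariant part under $[-1]_E$; this preserves \eqref{eq:generic}. Let $\Gamma_i$ be its pull-back to $X\times S_i\times E^\epsilon$. In case (C) we then have $\Gamma_i(P(X))\subset V(S_i)$.

Since $\cX\to T$ is smooth, the scheme $\cX\times_T\cX\times_T(\cY\times E^\epsilon)$ is smooth over $k$, and we can form
$$\Theta:=\pr_{12\ast}(\pr_{13}^\ast\Gamma\cdot\pr_{23}^\ast\Gamma)\in\CH^n(\cX\times_T\cX)\,.$$
The fibres of $\Theta$ define a bilinear form on the lisse sheaf $t\mapsto P(\cX_t)$. At $\eta$ this form is $c$ times the intersection form, so the same is true at $t_0$. On the other hand, the divisor $t_0$ pulls back to $\sum_im_i[X\times X\times Y_i\times E^\epsilon]$. By the projection formula, $\Theta|_{t_0}=\sum_im_i\pr_{12\ast}(\pr_{13}^\ast\Gamma_i\cdot\pr_{23}^\ast\Gamma_i)$. Therefore
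\begin{equation}\label{eq:special}
c\int_X\alpha\beta=\sum_im_i\int\Gamma_i(\alpha)\Gamma_i(\beta)\qquad(\alpha,\beta\in P(X))\,.
\end{equation}

\subsubsection*{Step 3: the inequality in case {\rm (S)}}
Let $\alpha\in P(X)$ be algebraic, and put $D_i:=\Gamma_i(\alpha)$. Work on one connected component of $\cY$. For any divisor $R$ on it, the projection formula gives
$$\sum_im_i(D_i\cdot R|_{S_i})=\int_X\alpha\cdot\pr_{\cX\ast}(\Gamma\cdot R)|_X\,.$$
If $R=Y_j$, the cycle $\pr_{\cX\ast}(\Gamma\cdot R)$ is supported on the fibre $X$. That fibre has trivial normal bundle, so the restriction vanishes. Thus $D\in M$. If $R=L$ extends the polarization of $Y_\eta$, the class $\pr_{\cX\ast}(\Gamma\cdot L)$ is orthogonal to the primitive cohomology at $\eta$, by \eqref{eq:generic}, and hence at $t_0$. Thus $\langle D,L\rangle=0$. Lemma \ref{lem:index}, summed over the components, yields
\begin{equation}\label{eq:negative}
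\sum_im_i\int\Gamma_i(\alpha)^2\leq0\,.
\end{equation}

\subsubsection*{Step 4: the sign of $c$}
It remains to show that $(-1)^\kappa c>0$; we can then take $w_i:=m_i/|c|$. As $c$ does not depend on $X$, we may use any convenient member.

Let $\Phi$ be the Fermat variety of dimension $n$ and degree $q+1$ in type (L), or $q_1+1$ in type (Q). Some member $X$ has a finite surjection $\varphi\colon X\to\Phi$ with $\varphi^\ast h=h$. In type (L), take \eqref{eq:hermitian}. In type (Q), let $f_1$ be the Fermat equation in $n+2$ of the variables. It defines a cone over $\Phi$ with vertex $\bbP^{r-2}$. The $q_i$-bic forms give a very ample linear system, so by Bertini general $q_i$-bic forms $f_2,\dots,f_r$ cut out a smooth variety which misses the vertex. Let $\varphi$ be the projection from the vertex.

Let $C$ be a point if $n$ is even, and the Fermat curve of the same degree if $n$ is odd. Put $H:=H^{\dim C}(C)$. In characteristic zero, $P(\Phi)\otimes H$ contains a nonzero algebraic class, of codimension $\kappa+1$. It comes from a linear subspace of $\Phi$ if $n$ is even, and from the ruling of a cone over $C$ if $n$ is odd; see Shioda--Katsura \cite{SK}. This class is primitive, so the Hodge--Riemann relations give the sign of its square. Specializing to $k$ and pulling back by $\varphi$, we obtain an algebraic class $\gamma\in P(X)\otimes H$ with
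$$(-1)^{\kappa+1}\int_{X\times C}\gamma^2>0\,.$$
Tensoring \eqref{eq:special} with $H$ gives $c\int\gamma^2=\sum_im_i\int\big((\Gamma_i\otimes\mathrm{id})\gamma\big)^2$. The right-hand side is $\leq0$. In case (S) this is \eqref{eq:negative}. In case (C), $(\Gamma_i\otimes\mathrm{id})\gamma$ is a divisor class in the $H^1\otimes H^1$ part of the surface $S_i\times E$ or $S_i\times C$, and the Hodge index theorem applies. Since $c\neq0$, we conclude that $(-1)^\kappa c>0$. \qed

\section{Proof of Theorem \ref{thm:main}}

The conjectures $\mathrm{B}$ and $\mathrm{C}$ hold for all complete intersections. If $n$ is odd, the even cohomology is spanned by the powers of $h$, and $\mathrm{D}$ and $\mathrm{I}$ are clear. Assume that $n$ is even.

\subsection*{Type $\mathrm{D}$}
Let $\dim Y\leq2$. On $Y\times E$, homological and numerical equivalence agree for divisors, by Matsusaka's theorem. They agree for curves as well, because $Y\times E$ satisfies $\mathrm{B}$; see \cite{Kleiman, Kleiman2}. Hence $Y\times E$ satisfies $\mathrm{D}$, for $\ell$-adic and crystalline cohomology. This property passes to sums, Tate twists and summands of Chow motives, so Theorem \ref{thm:motive} gives $\mathrm{D}$ for $X$.

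\subsection*{Type $\mathrm{I}$}
Given $\mathrm{D}$, the statement only involves numerical classes, so it suffices to treat $\ell$-adic cohomology. Only codimension $n/2$ is in question. If $X$ is of type (L) with $\delta=0$, count $y_m$ among the variables $z$, so that $\delta=2$. Case (S) of Proposition \ref{prop:isometry} now shows that $(-1)^{n/2}\int\alpha^2\geq0$ for all algebraic $\alpha\in P(X)$. If $\int\alpha^2=0$, the Cauchy--Schwarz inequality makes $\alpha$ orthogonal to all primitive algebraic classes. It is also orthogonal to $h^{n/2}$, so it is numerically trivial, and $\alpha=0$ by $\mathrm{D}$. \qed

\section{Proof of Theorem \ref{thm:products}}

Let $(W,L)$ be a smooth polarized variety of dimension $d$ which satisfies $\mathrm{B}$. Let $\theta$ be the Weyl element of the Lefschetz action of $\mathrm{SL}_2$ on $H^\ast(W)$. For $\alpha$ primitive of degree $i$,
$$\theta\Big(\frac{L^j\alpha}{j!}\Big)=(-1)^j\frac{L^{d-i-j}\alpha}{(d-i-j)!}\,.$$
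Put $b_W(\alpha,\beta):=\int_W\alpha\,\theta(\beta)$. This form is nondegenerate, and the Lefschetz decomposition is orthogonal for it. By $\mathrm{B}$, the primitive components of an algebraic class are algebraic. So $\mathrm{I}$ holds for $W$ if and only if $(-1)^rb_W(\alpha,\alpha)>0$ for every nonzero algebraic class $\alpha$ of every codimension $r$. For a product polarization, $\mathrm{SL}_2$ acts diagonally, whence
\begin{equation}\label{eq:mult}
b_{W\times W'}(\alpha\otimes\alpha',\beta\otimes\beta')=(-1)^{\deg\alpha'\deg\beta}\,b_W(\alpha,\beta)\,b_{W'}(\alpha',\beta')\,.
\end{equation}

Call $W$ {\em positive} if there are finitely many polarized abelian varieties $A_i$ (possibly points), rational numbers $w_i>0$, and algebraic correspondences $\Gamma_i\colon H^\ast(W)\to H^{\ast-2\kappa_i}(A_i)$, such that
\begin{equation}\label{eq:positive}
b_W(\alpha,\beta)=\sum_i(-1)^{\kappa_i}w_i\,b_{A_i}(\Gamma_i\alpha,\Gamma_i\beta)\,.
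\end{equation}
Abelian varieties satisfy $\mathrm{B}$ and are positive. The conjecture $\mathrm{B}$ is stable under products, and the $\Gamma_i$ preserve parity. So, by \eqref{eq:mult}, products of positive varieties are positive.

We claim that every $X$ of type (L) or (Q) with $\delta\leq1$ is positive. The decomposition $H^\ast(X)=P(X)\oplus\bigoplus_j\bbQ_\ell h^j$ is algebraic and $b_X$-orthogonal, so we treat its terms separately. The number $b_X(h^j,h^j)$ is rational of sign $(-1)^j$, so for this term we can take a point and $\kappa_i=j$. On $P(X)$, the form $b_X$ is the intersection form.

If $X$ is of type (L) with $\delta=0$, then $P(X)$ is spanned by algebraic classes, by Theorem \ref{thm:motive}. By Theorem \ref{thm:main} it has an orthogonal algebraic basis whose squares have sign $(-1)^{n/2}$, and points again suffice.

In the remaining situations we use case (C) of Proposition \ref{prop:isometry}. Let $J_i$ be the principally polarized Jacobian of $S_i$. The isomorphism $H^1(S_i)\simeq H^1(J_i)$ is algebraic, and by Poincar\'e's formula it carries the intersection form to $b_{J_i}$. So \eqref{eq:isometry} is an identity of the shape \eqref{eq:positive} on $P(X)$, with $A_i=J_i\times E^\epsilon$ and $\kappa_i=\kappa$. This proves the claim.

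It follows that $W:=X_1\times\cdots\times X_t\times A$ satisfies $\mathrm{B}$, hence $\mathrm{C}$, and is positive. Let $\alpha$ be a nonzero algebraic class of codimension $r$ on $W$. As $b_W$ is nondegenerate, \eqref{eq:positive} shows that some $\Gamma_i\alpha$ is nonzero. By Theorem \ref{thm:abelian},
$$(-1)^rb_W(\alpha,\alpha)=\sum_iw_i\,(-1)^{r-\kappa_i}b_{A_i}(\Gamma_i\alpha,\Gamma_i\alpha)>0\,.$$
This proves $\mathrm{I}$, and therefore also $\mathrm{D}$, for $\ell$-adic cohomology. Since $\fh(W)$ is of abelian type, Remark \ref{rk:crys} gives $\mathrm{D}$ for crystalline cohomology. The two versions of $\mathrm{I}$ are then the same statement about numerical classes. \qed

\section{Application III: the Tate conjecture and zeta functions}

\begin{corollary}\label{cor:Tate}
Let $X_0$ be a smooth projective variety over a finitely generated field $k_0$ of characteristic $p$, and let $X$ be its base change to $k=\overline{k_0}$.
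\begin{itemize}
\item[(i)] If $X$ is of type {\rm (L)} or {\rm (Q)} with $\delta\leq1$, then $X_0$ satisfies the $\ell$-adic Tate conjecture in every codimension. If $\delta=2$, the same follows from the Tate conjecture for divisors on surfaces.
\item[(ii)] If $k_0$ is finite and $X$ is a product as in Theorem \ref{thm:products}, then $X_0$ satisfies the full Tate conjecture. Moreover, rational and numerical equivalence agree on $X_0$ (Beilinson's conjecture), and $K_i(X_0)_\bbQ=0$ for $i>0$ (Parshin's conjecture).
\end{itemize}
\end{corollary}

\begin{proof}
(i) It suffices to treat a Tate class in $P(X)$, with $n$ even, after a finite extension of $k_0$. We may therefore assume that the data of Lemma \ref{lem:retract} are defined over $k_0$. Then $\iota$ sends our class to a Tate class in the $H^2$ of a surface, and $\rho$ recovers it. If $\delta\leq1$, that surface is a disjoint union of products of two curves. For these the Tate conjecture is a theorem of Tate, Zarhin and Mori; see \cite[\S5]{Tate}.

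(ii) By Theorem \ref{thm:motive}, $\fh(X_0)$ is a summand of a sum of Tate twists of motives of abelian varieties over finite extensions of $k_0$. The full Tate conjecture amounts to the surjectivity of the cycle maps onto the Frobenius invariants, together with the semisimplicity of the eigenvalue $1$ \cite[Thm.~2.9]{Tate}. Both properties pass to summands, so Theorem \ref{thm:abelian} gives the first assertion. The other two follow from Kahn's theorem.
\end{proof}

Item (i) is independent of \cite{OpenAI}. Item (ii) applies to all products, over finite fields, of the hypersurfaces of Corollary \ref{cor:moduli} and of smooth complete intersections of two $q$-bics.

\end{document}
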